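\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{example}{Example}
\newtheorem{question}{Question}[section]

\newcommand{\lm}{{\vdash}}
\newcommand{\rmark}{{\dashv}}

\begin{document}

\title[The co-word problem of Grigorchuk's group]{First returns and the co-word problem of Grigorchuk's group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciobanu, Elder and Ferov proved that the words representing non-trivial elements of Grigorchuk's group form an ET0L language. We give a short proof that works directly from the action on the binary tree. The words which change the $(n+1)$st digit of some vertex arise from those which change the $n$th digit by a regular substitution at the letters and at the two ends, and this substitution is the same for all $n\geq 2$. The grammar simply iterates it.
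\end{abstract}

\maketitle

\section{Introduction}

In this note we give a short proof of the theorem of Ciobanu, Elder and Ferov \cite[Section 6]{CEF} that Grigorchuk's group has ET0L co-word problem. Let $L_n$ be the set of words in the standard generators which change the last digit of some binary string of length $n$. The co-word problem is the union of the regular languages $L_n$, and the theorem comes down to the identity
\[
L_{n+1}=P\,\rho^{-1}(L_n)\,Q \qquad (n\geq 2),
\]
in which $P$ and $Q$ are fixed regular languages and $\rho^{-1}$ acts as a fixed regular substitution.

Holt and R\"over \cite{HR} showed that this co-word problem is indexed. The improvement to ET0L in \cite{CEF} runs the word problem algorithm backwards. That argument uses the relations between the generators, the reduction of words, the sections at both subtrees, and the length contraction which makes the algorithm terminate. Bishop and Elder \cite{BE} extended the theorem to all finitely generated bounded automata groups, by programming a check-stack pushdown automaton and using van Leeuwen's theorem that such machines accept the ET0L languages. The proof below needs no reduction of words, no contraction and no machine characterisation of ET0L, and it uses the section at one subtree only. Since the identity is exact, a single induction shows both that the grammar is sound and that it is complete.

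Several ingredients come from earlier work. The map $\rho$ is the section map $\phi_R$ of \cite{CEF}, extended to unreduced words, and the idea of inverting it with a table is theirs. Witnessing non-triviality by a moved vertex is the starting point of \cite{HR,BE}. The substitution $\rho^{-1}$ is a many-valued form of Lysenok's substitution \cite{Lysenok}, and it mirrors the rule by which Bartholdi and Grigorchuk \cite{BG} build each Schreier graph of the group from the previous one. Simulating iterated regular substitutions by tables is a classical technique \cite{Christensen,Asveld}, and grammars with regular replacement sets are applied to stabilisers of rays in \cite{BDMNPR}. Our contribution is the identity itself, which we have not found in the literature.

Section~\ref{sec:prelim} fixes the terminology for ET0L languages, Section~\ref{sec:grig} contains the proof, and Section~\ref{sec:open} recalls an open problem. The results of \cite{CEF} on primitive elements and on $3$-manifold groups are independent of this theorem and are not treated here.

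\section{ET0L languages}\label{sec:prelim}

A \emph{table} over a finite alphabet $C$ is a finite set of rules $s\rightarrow v$ with $s\in C$ and $v\in C^*$. To apply a table to a word, we replace all its letters at once, choosing a rule for each occurrence independently. Letters for which the table has no rule stay as they are. The empty word is written $\epsilon$.

\begin{defn}
An \emph{ET0L grammar} consists of finite alphabets $\Sigma\subseteq C$, an \emph{axiom} in $C^*$, a finite set $T$ of tables over $C$, and a regular language $\mathcal R\subseteq T^*$, the \emph{rational control}. It generates those words of $\Sigma^*$ which can be obtained from the axiom by applying, from left to right, the tables of some word in $\mathcal R$. The languages generated in this way are called \emph{ET0L}.
\end{defn}

This is Asveld's form of the definition \cite{Asveld}, also used in \cite{CEF}. (An axiom can be traded for a start letter and one more table.) The only general facts we need are that regular languages are ET0L, and that the class is closed under union and under inverse homomorphism \cite{RS}. The last of these serves only to change the generating set.

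\section{The co-word problem of Grigorchuk's group}\label{sec:grig}

\subsection{Generators and first returns}

Let $\Sigma=\{a,b,c,d\}$. We call the elements of $\Sigma^*$ \emph{words}, and the vertices of the binary tree $\{0,1\}^*$ \emph{strings}. Grigorchuk's group $G$ \cite{Grigorchuk} is generated by the four tree automorphisms given by
\[
\begin{array}{llll}
(0x)\cdot a=1x, & (0x)\cdot b=0(x\cdot a), & (0x)\cdot c=0(x\cdot a), & (0x)\cdot d=0x,\\[2pt]
(1x)\cdot a=0x, & (1x)\cdot b=1(x\cdot c), & (1x)\cdot c=1(x\cdot d), & (1x)\cdot d=1(x\cdot b).
\end{array}
\]
Its \emph{co-word problem} is the set of words which move some string. We let words act on the right. As the generators are involutions, a left action would give the same set.

For $n\geq 1$, let $L_n$ be the set of words which change the last digit of some string of length $n$.

\begin{lem}\label{lem:levels}
Each $L_n$ is regular, and the co-word problem is $\bigcup_{n\geq1}L_n$.
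\end{lem}
\begin{proof}
Whether $w\in L_n$ depends only on the permutation that $w$ induces on the finite set $\{0,1\}^n$, so $L_n$ is regular. Words in $L_n$ are non-trivial. Conversely, a non-trivial word fixes the parent of a shortest string that it moves, so it changes the last digit of that string.
\end{proof}

Put $B=\{b,c,d\}$. Let $B_0$ and $B_1$ consist of the words in $B^*$ in which the total number of $b$'s and $c$'s is even and odd, respectively. Since $a$ flips the first digit, the defining formulas give
\begin{equation}\label{eq:left}
(0x)\cdot u=0(x\cdot a^i)\qquad\text{for } u\in B_i .
\end{equation}
In particular, a word in $B^*$ can change only the second digit of a string beginning with $0$.

Let $M$ be the monoid of words with an even number of $a$'s. By pairing off consecutive $a$'s, each word of $M$ factors uniquely into \emph{blocks} from $B\cup aB^*a$. These blocks are the first returns to the subtree of strings beginning with $1$. Define a homomorphism $\rho\colon M\to\Sigma^*$ on blocks by
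\[
\rho(b)=c,\qquad \rho(c)=d,\qquad \rho(d)=b,\qquad \rho(aua)=a^i\quad\text{for } u\in B_i,
\]
where $a^0=\epsilon$. Then
\begin{equation}\label{eq:right}
(1x)\cdot z=1(x\cdot\rho(z))\qquad\text{for } z\in M,
\end{equation}
because this holds for each block, by the defining formulas and \eqref{eq:left}.

\subsection{The recursion}

We cut a word at its first and last visits to the subtree of strings beginning with $1$. The two end pieces will lie in
\[
P=\{\epsilon\}\cup B^*a \qquad\text{and}\qquad Q=\{\epsilon\}\cup aB^* .
\]

\begin{lem}\label{lem:recursion}
$L_{n+1}=P\,\rho^{-1}(L_n)\,Q$ for all $n\geq 2$.
\end{lem}
\begin{proof}
Suppose that $w=pzq$ with $p\in P$, $z\in M$, $q\in Q$, and that $y$ is a string of length $n+1$ with $y\cdot p=1x$. By \eqref{eq:right},
\[
y\ \xrightarrow{\ p\ }\ 1x\ \xrightarrow{\ z\ }\ 1(x\cdot\rho(z))\ \xrightarrow{\ q\ }\ y\cdot w .
\]
Each of $p$ and $q$ is empty or contains exactly one $a$, at the end next to $z$. So in the two outer arrows, letters of $B$ act only on strings beginning with $0$. By \eqref{eq:left} these arrows change at most the first two digits, and since $n+1\geq3$ they preserve the last digit. Therefore
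\begin{equation}\label{eq:key}
w \text{ changes the last digit of } y
\iff
\rho(z) \text{ changes the last digit of } x .
\end{equation}

If $w=pzq\in P\rho^{-1}(L_n)Q$, choose $x$ of length $n$ whose last digit is changed by $\rho(z)$, and put $y=(1x)\cdot p^{-1}$. Then \eqref{eq:key} gives $w\in L_{n+1}$.

Conversely, let $w$ change the last digit of a string $y$ of length $n+1$. If $y$ begins with $1$, put $p=\epsilon$. Otherwise $w\notin B^*$ by \eqref{eq:left}, and we let $p$ be the prefix of $w$ ending at its first $a$. In both cases $p\in P$ and $y\cdot p$ begins with $1$. Write the rest of $w$ as $zq$ with $z\in M$ and $q\in Q$: take $q=\epsilon$ if it has an even number of $a$'s, and otherwise let $q$ start at its last $a$. Then \eqref{eq:key} gives $\rho(z)\in L_n$.
\end{proof}

\begin{rmk}
The recursion cannot start at $n=1$, since the trivial word $(ba)(aba)(a)$ lies in $P\rho^{-1}(L_1)Q$.
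\end{rmk}

\subsection{ET0L grammar}

The map $\rho$ sends every block to a letter or to $\epsilon$, and $\rho^{-1}(\epsilon)$ is $E=(aB_0a)^*$. Hence the languages $R_s=\rho^{-1}(s)$, for $s\in\Sigma$, are the regular languages
\[
R_a=E\,aB_1a\,E,\qquad R_b=EdE,\qquad R_c=EbE,\qquad R_d=EcE,
\]
and $\rho^{-1}(s_1\cdots s_m)=R_{s_1}\cdots R_{s_m}$ for $m\geq1$. As $\epsilon\notin L_n$, Lemma~\ref{lem:recursion} says that
\begin{equation}\label{eq:subst}
L_{n+1}=\bigcup_{s_1\cdots s_m\in L_n}P\,R_{s_1}\cdots R_{s_m}\,Q\qquad(n\geq2).
\end{equation}

For each of the regular languages $K=L_2,P,Q,R_a,R_b,R_c,R_d$, fix a right-linear grammar with start symbol $[K]$, in such a way that no two grammars share a nonterminal. Let $N$ be the set of all their nonterminals. To $\Sigma\cup N$ we add two end markers $\lm,\rmark$ and a failure symbol $\dagger$. There are three tables:
\[
\begin{array}{ll}
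g: & \text{all productions of the seven right-linear grammars;}\\[3pt]
h: & s\rightarrow[R_s]\ \ (s\in\Sigma),\qquad \lm\rightarrow\lm[P],\qquad \rmark\rightarrow[Q]\rmark,\qquad X\rightarrow\dagger\ \ (X\in N);\\[3pt]
t: & \lm\rightarrow\epsilon,\qquad \rmark\rightarrow\epsilon .
\end{array}
\]
The axiom is $\lm[L_2]\rmark$ and the rational control is $g^*(hg^*)^*t$.

\begin{example}
We derive the word $w=bcddacbabcaa$, which is the worked example in \cite{CEF}. Since $00\cdot dc=01$, we have $dc\in L_2$, and
\begin{align*}
\lm[L_2]\rmark
&\ \longrightarrow^{g^*}\ \lm dc\rmark
\ \longrightarrow^{h}\ \lm[P][R_d][R_c][Q]\rmark\\
&\ \longrightarrow^{g^*}\ \lm(bcdda)(c)(babca)(a)\rmark
\ \longrightarrow^{t}\ w .
\end{align*}
Thus $w\in L_3$, and indeed $000\cdot w=001$.
\end{example}

\subsection{The language of the grammar}

\begin{lem}\label{lem:grammar}
The grammar generates $\bigcup_{n\geq2}L_n$.
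\end{lem}
\begin{proof}
Call a word over the extended alphabet \emph{finished} if it has no letter in $N\cup\{\dagger\}$. Repeated use of $g$ expands each occurrence of a symbol $[K]$ independently and leaves all letters outside $N$ unchanged. So the finished words it produces are exactly those obtained by replacing each $[K]$ with a word of $K$.

We show by induction on $k$ that the finished words reachable from the axiom under $g^*(hg^*)^k$ are exactly the words $\lm w\rmark$ with $w\in L_{k+2}$. The case $k=0$ follows from the previous paragraph. Now consider $g^*(hg^*)^{k+1}$. No table removes $\dagger$, so the result can be finished only if the last $h$ is applied to a finished word. By induction, the words available at that point are the $\lm s_1\cdots s_m\rmark$ with $s_1\cdots s_m\in L_{k+2}$. The table $h$ turns such a word into
\[
\lm[P][R_{s_1}]\cdots[R_{s_m}][Q]\rmark,
\]
and the finished words which $g^*$ then produces form $\lm PR_{s_1}\cdots R_{s_m}Q\rmark$. By \eqref{eq:subst}, these sets together make up $\lm L_{k+3}\rmark$, which completes the induction.

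Finally, $t$ erases the two markers and nothing else. Its output lies in $\Sigma^*$ exactly when its input is finished.
\end{proof}

\begin{thm}[Ciobanu--Elder--Ferov]
Grigorchuk's group has ET0L co-word problem with respect to every finite generating set.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:levels} and~\ref{lem:grammar}, the co-word problem over $\Sigma$ is the union of the regular language $L_1$ and an ET0L language, so it is ET0L. Given another finite generating set, write each generator and its inverse as a word over $\Sigma$. The new co-word problem is the preimage of the old one under the resulting homomorphism of free monoids, so it is ET0L too.
\end{proof}

\section{Open problems}\label{sec:open}

The grammar needs parallel rewriting to ensure that every letter passes through $\rho^{-1}$ the same number of times. Whether some other description avoids parallelism is the following question, which is recorded in \cite{CEF} and, to our knowledge, is still unanswered.

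\begin{question}
Is the co-word problem of $G$ context-free?
\end{question}

Lehnert's conjecture predicts that it is not, because $G$ does not embed in Thompson's group $V$. See \cite{BDPR} for the conjecture and for obstructions to such embeddings.

\end{document}
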